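# The Mpemba effect in the Descartes protocol beyond Newton's law: nonlinear time-delayed cooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mpemba effect in the Descartes protocol has so far been characterized for the linear time-delayed cooling law. We obtain the exact condition for every law whose rate increases with the past temperatures, allowing nonlinear heat exchange and distributed or temperature-dependent delays. The window of waiting times is never empty, and the crossing is unique. Convex laws, such as radiation and natural convection, show behavior that the linear law forbids. Two equilibrium samples quenched at the same instant can cross without overshooting, and exactly one initial temperature gives a strong Mpemba effect. For power laws, that sample relaxes doubly exponentially while all colder ones relax algebraically. Among laws with a bounded heat transfer coefficient and no oscillatory regime, Newton's law with waiting time equal to the delay is the unique maximizer of the magnitude, which is at most about 0.043. Radiative cooling can exceed 0.38, and the supremum over all laws is 1/2. The effect also survives finite-rate quenches with exactly identical baths.

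## I. Introduction

A hot body sometimes overtakes a warm one on the way to a cold bath. This is the Mpemba effect, named after observations on water [1] and now studied in many classical and quantum systems [2]. In Markovian dynamics it appears when the amplitude of the slowest mode depends nonmonotonically on the initial temperature [3]. If that amplitude vanishes, the relaxation rate jumps and the effect is called strong [4].

Santos [5–8] has shown that memory alone can produce crossings, using the time-delayed Newton's law

$$\dot T(t)=-\lambda\,[T(t-\tau)-T_{\rm b}(t)],\qquad 0<\lambda\tau<e^{-1}.\tag{1}$$

In his Descartes protocol [7], samples A and B are equilibrated at $T_{\rm hot}$ and $T_{\rm warm}$. They are quenched to $T_{\rm cold}$ at $t=-t_{\rm w}$ and $t=0$, respectively. With $\lambda=1$ and $\omega=(T_{\rm warm}-T_{\rm cold})/(T_{\rm hot}-T_{\rm cold})$, the main result of Ref. [7] is that the effect occurs if and only if

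$$e^{-\kappa_0t_{\rm w}}<\omega<\mathcal E(t_{\rm w}).\tag{2}$$

Here $\mathcal E$ solves $\dot{\mathcal E}(t)=-\mathcal E(t-\tau)$ with $\mathcal E=1$ for $t\le0$, and $\kappa_0$ is its decay rate. Numerical and approximate results in Ref. [7] place the largest magnitude at $t_{\rm w}=\tau$, with a value of about 0.041 for $\tau=0.36$. A later comparison of protocols reaches 0.080 at the same delay, and leaves temperature-dependent rates and delays aside [8].

All these results rest on superposition. Moreover, the window (2) closes at $t_{\rm w}=0$, so Eq. (1) cannot describe the standard experiment in which two equilibrium samples are quenched together. It also gives no unbiased effect in the Descartes protocol with exponential finite-rate quenches [7].

Here we drop linearity. With $x=T-T_{\rm cold}$, the main model after the quench is

$$\dot x(t)=-f\big(x(t-\tau)\big),\tag{3}$$

where $f\in C^1[0,\infty)$ is strictly increasing and $f(0)=0$. Examples are radiation, $f=\gamma[(T_{\rm cold}+x)^4-T_{\rm cold}^4]$, and natural convection, $f=\gamma x^{5/4}$. The replacement of Eq. (2) will be derived for the wider class

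$$\dot x(t)=-\int_{(0,1]}F\Big(x(t),\,x\big(t-s\,\tau(x(t))\big)\Big)\,\mu(ds).\tag{4}$$

Here $\mu$ is a probability measure, $F$ and $\tau(\cdot)>0$ are locally Lipschitz, $F$ is strictly increasing in its second argument, and $F(x,x)>0$ for $x>0$.

Some earlier work is close in spirit. Löwen [9] treats nonlinearity and delay separately, and obtains a strong effect by letting the rate depend on the initial temperature. Alvarez-Ramirez et al., as described in Ref. [8], find Mpemba-like crossings for droplets with a lagging vapor pressure. Radiative Mpemba effects have also been studied in thermal networks and phase-change structures [10]. Our comparison of cooling curves is akin to the phase-plane arguments of Refs. [11, 12], and other borrowed tools are credited where they are used.

Section II treats the direct effect, and its main conclusions are collected in Results 1–3. Section III covers heating, Sec. IV covers finite-rate quenches, and Sec. V concludes.

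## II. The Descartes protocol for the direct Mpemba effect

Put $a=T_{\rm hot}-T_{\rm cold}$ and $b=\omega a<a$. Let $X_a(t)$ be the solution that equals $a$ for $t\le0$. The normalized difference between the samples is

$$\Delta(t)=\frac{X_a(t+t_{\rm w})-X_b(t)}{a}.$$

We call $a$ *admissible* if $X_a(t)>0$ for all $t$, so that there is no overshoot. As in Refs. [7, 8], a Mpemba effect means that neither sample overshoots, that $\Delta>0$ on an interval $[0,t_\times)$ with $t_\times>0$, and that $\Delta<0$ for $t>t_\times$.

### A. Ordering of the cooling speeds

Consider the general law (4). While $X_a$ is positive and has been nonincreasing, $-\dot X_a\ge F(X_a,X_a)>0$. Hence $X_a$ decreases strictly while it is positive, and it reaches every level $y\in(0,a]$.

Let $S_a(y)\ge0$ be the passage time through $y$, and let $V_a(y)=-\dot X_a(S_a(y))$ be the speed there. The speed is continuous and positive, and

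$$S_a(y)=\int_y^a\frac{du}{V_a(u)}.$$

The key fact is that the sample that started hotter is faster at every temperature:

$$V_a(y)>V_b(y),\qquad 0<y\le b<a.\tag{5}$$

Suppose this fails, and let $y$ be the largest level at which it does. For $s>0$, consider the two temperatures a time $s$ before passing through $y$:

$$\varphi(s)=X_a(S_a(y)-s),\qquad \psi(s)=X_b(S_b(y)-s).$$

If $y=b$, then $\varphi(s)>b=\psi(s)$. If $y<b$, put $z=\psi(s)\in(y,b]$. Since Eq. (5) holds on $(y,b]$,

$$s\ge\int_y^z\frac{du}{V_b(u)}>\int_y^z\frac{du}{V_a(u)}=S_a(y)-S_a(z).$$

Thus $S_a(y)-s<S_a(z)$, and again $\varphi(s)>z=\psi(s)$.

The two samples therefore have the same present temperature and the same delay $\tau(y)$, while the past of the first is strictly hotter. Equation (4) gives $V_a(y)>V_b(y)$, a contradiction. This proves Eq. (5).

Admissibility of $a$ means $\int_0^a du/V_a=\infty$. By Eq. (5), it implies admissibility of every $b<a$.

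### B. Conditions for the Mpemba effect

Let $a$ be admissible, and define the lag

$$L(y)=S_a(y)-S_b(y)=S_a(b)-\int_y^b\left[\frac1{V_b(u)}-\frac1{V_a(u)}\right]du.$$

At time $t=S_b(y)$, sample B is at level $y$. Sample A is above that level exactly when $t+t_{\rm w}<S_a(y)$. So $\Delta(t)$ has the sign of $L(y)-t_{\rm w}$.

As $t$ runs from $0$ to $\infty$, the level $y$ runs from $b$ to $0$. By Eq. (5), $L$ then decreases strictly from $t_+$ toward $t_-$, where

$$t_+=S_a(b),\qquad t_-=t_+-\int_0^b\left[\frac1{V_b(u)}-\frac1{V_a(u)}\right]du\ \in[-\infty,t_+).\tag{6}$$

**Result 1.** *For every law (4), every admissible $a$ and every $0<b<a$, the Mpemba effect occurs if and only if*

$$t_-<t_{\rm w}<t_+.\tag{7}$$

*This interval always contains positive waiting times. If $t_{\rm w}\le t_-$, then $\Delta>0$ for all $t\ge0$. If $t_{\rm w}\ge t_+$, then $\Delta<0$ for all $t>0$. There is never more than one crossing.*

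Descartes' own prescription of equal temperatures at $t=0$ corresponds to $t_{\rm w}=t_+$. The preheated sample is then colder at all later times, for every law in the class.

For Newton's law, $X_a=a\mathcal E$. Hence $\mathcal E(t_+)=\omega$ and $t_-=\kappa_0^{-1}\ln\omega^{-1}$, and Eq. (7) reduces to Eq. (2).

### C. Comparison principles

From now on we use Eq. (3), with $f$ continued linearly to $x<0$. Integration over successive steps of length $\tau$ shows that $X_a(t)$ exists for all times and is continuous in $(t,a)$.

A difference $D$ of two solutions obeys $\dot D(t)=-p(t)D(t-\tau)$, where $p$ is the divided difference of $f$ between the two delayed temperatures. This includes $D=X_a$, since $x\equiv0$ is a solution. We need three facts about such equations.

**(P1)** This is a form of the exponential ordering of Smith and Thieme [13]. *Let $\kappa>0$, and let $\dot D(t)\ge-p(t)D(t-\tau)$ with $0\le p\le\kappa e^{-\kappa\tau}$ for $t\ge t_0$. Put $y=e^{\kappa t}D$.*

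*(i) If $y(t_0)>0$ and $y\le y(t_0)$ on $[t_0-\tau,t_0]$, then $y$ is nondecreasing for $t\ge t_0$.*

*(ii) If $p<\kappa e^{-\kappa\tau}$ and $y$ is unbounded above, then $D>0$ and $\dot D+\kappa D>0$ for all large $t$.*

For (i), on $[t_0,t_0+\tau]$ we have

$$\dot y\ge\kappa y-pe^{\kappa\tau}y(t-\tau)\ge\kappa\,[y-y(t_0)].$$

This gives $y\ge y(t_0)$ and then $\dot y\ge0$. The argument repeats on each later step. It uses the bound on $p$ only one step ahead, so it applies when $p$ is determined by the preceding step.

For (ii), apply (i) at a late time at which $y$ attains a positive running maximum. One step later, and from then on, $\dot D+\kappa D\ge(\kappa-pe^{\kappa\tau})D>0$.

**(P2)** This is a standard type of positivity statement [14]. *Let $p\ge0$ be continuous. Suppose that $\dot w(t)=-p(t)w(t-\tau)$, $t>0$, has a solution that vanishes for $t<0$ and is continuous and positive for $t\ge0$. Let $z$ be continuous, with $z=0$ for $t\le0$ and*

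$$\dot z(t)+p(t)z(t-\tau)=h(t)\ge0$$

*on $(0,t_1]$, where $h$ is piecewise continuous. Then $z(t)\ge w(t)\int_0^t(h/w)\,ds$ on that interval.*

Indeed, substituting $z=w\zeta$, with $\zeta=0$ for $t\le0$, gives

$$w(t)\dot\zeta(t)=h(t)+p(t)w(t-\tau)\int_{t-\tau}^t\dot\zeta(s)\,ds.$$

This is a Volterra equation for $\dot\zeta$ with nonnegative kernel and source. Its Neumann series gives $\dot\zeta\ge h/w$.

**(P3)** We quote the classical oscillation theorem [14]. *If $\ell\tau>e^{-1}$, the inequality $\dot y(t)+\ell y(t-\tau)\le0$ has no eventually positive solution.*

### D. Zero waiting time and the strong Mpemba effect

Suppose first that $\tau f'\le e^{-1}$ on $[0,a]$. Apply (P1)(i) with $\kappa=1/\tau$ and $t_0=0$, first to $X_a$ and then to $X_a-X_b$. Both stay positive. Therefore

$$\tau\max_{[0,a]}f'\le e^{-1}\quad\Longrightarrow\quad a\text{ is admissible and there is no effect at }t_{\rm w}=0.\tag{8}$$

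We now show that the constant $e^{-1}$ is sharp. Call $f$ a *convex law* if $f\in C^2(0,\infty)$, $f''>0$, and $\lambda\equiv f'(0)<(e\tau)^{-1}$. Write $\Lambda=f'(\infty)\le\infty$.

Let $\kappa_0<1/\tau<\kappa_1$ be the roots of $\kappa e^{-\kappa\tau}=\lambda$, with $\kappa_0=0$ and $\kappa_1=\infty$ if $\lambda=0$. If $\Lambda\tau\le e^{-1}$, Eq. (8) applies to every $a$. In the rest of this subsection we assume $\Lambda\tau>e^{-1}$, which always holds for radiation and convection.

#### 1. Overshoot threshold and concavity

By Eq. (8) and Sec. II A, the admissible values form a nonempty interval with left endpoint $0$. At a first zero of $X_a$, the slope $-f(X_a(t-\tau))$ is negative. The solution then changes sign, so the inadmissible values form an open set.

This set is nonempty. If $\Lambda=\infty$, then $X_a(\tau)=a-\tau f(a)<0$ for large $a$. If $\Lambda<\infty$, then $f(ay)/a\to\Lambda y$ uniformly on $[0,1]$ as $a\to\infty$. Were every $a$ admissible, $X_a/a$ would converge step by step to a nonnegative solution of $\dot y=-\Lambda y(t-\tau)$ with history $1$. That solution could have no zero, because it would change sign there. This contradicts (P3).

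The admissible set is therefore $(0,a_*]$ with $0<a_*<\infty$.

For $0<a<a_*$, let $z=-\partial_a^2X_a$ and $p(t)=f'(X_a(t-\tau))$. Differentiating Eq. (3) twice with respect to $a$ gives

$$\dot z(t)+p(t)z(t-\tau)=f''(X_a(t-\tau))\,[\partial_aX_a(t-\tau)]^2,$$

with $z=0$ for $t\le0$. The source is nonnegative and equals $f''(a)>0$ on $(0,\tau)$.

The cooling speed $w=-\dot X_a$ vanishes for $t<0$, is positive for $t\ge0$, and solves the homogeneous equation. Hence (P2) gives $z>0$ for $t>0$, that is,

$$a\mapsto X_a(t)\ \text{ is strictly concave on }[0,a_*]\text{ for every }t>0.\tag{9}$$

#### 2. Long-time decay

Let $r=-\dot X_a/X_a$. Fix $\kappa\in(\kappa_0,\kappa_1)$, and choose $\eta>0$ with $f'(\eta)<\kappa e^{-\kappa\tau}$. Call $a$ *trapped* if, for some $t_0>\tau$,

$$X_a>0\text{ on }[0,t_0],\qquad X_a<\eta\ \text{ and }\ r<\kappa\ \text{ on }[t_0-\tau,t_0].$$

This is an open condition on $a$. By (P1)(i), it implies admissibility. Conversely, by (P1)(ii), an admissible $a$ is trapped whenever $e^{\kappa t}X_a$ is unbounded.

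The value $a_*$ cannot be trapped, since slightly larger values would then be admissible. Hence

$$X_{a_*}(t)=O(e^{-\kappa t})\quad\text{for every }\kappa<\kappa_1.\tag{10}$$

Now let $a<a_*$. Choose $\kappa'\in(\kappa_0,\kappa)$, and $a_0\in(0,a)$ so small that $f'(a_0)\le\kappa'e^{-\kappa'\tau}$. By (P1)(i), $X_{a_0}\ge a_0e^{-\kappa't}$. Concavity then gives

$$X_a(t)\ge\frac{a_*-a}{a_*-a_0}\,a_0\,e^{-\kappa't}.$$

So $e^{\kappa t}X_a$ is unbounded, and $r<\kappa$ eventually by (P1)(ii). As $\kappa$ was arbitrary, $\limsup r\le\kappa_0$.

Since $f(x)\ge\lambda x$, we also have $r(t)\ge\lambda\exp\int_{t-\tau}^tr$. Thus $\rho=\liminf r$ satisfies $\rho\ge\lambda e^{\rho\tau}$, which forces $\rho\ge\kappa_0$. We conclude that

$$r(t)\to\kappa_0\qquad(0<a<a_*).\tag{11}$$

For $\lambda>0$, the exponent in Eq. (10) is optimal. To see this we use the first integral of the linear equation [15]. Put $g(x)=f(x)-\lambda x$ and, for $j=0,1$,

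$$Q_j(t)=e^{\kappa_jt}X_a(t)-\kappa_j\int_{t-\tau}^te^{\kappa_js}X_a(s)\,ds.$$

Direct differentiation gives

$$\dot Q_j=-e^{\kappa_jt}g(X_a(t-\tau))<0,\qquad Q_j(0)=ae^{-\kappa_j\tau}.\tag{12}$$

There are two cases.

- If $Q_1$ stays positive, then $y=e^{\kappa_1t}X_a$ obeys $y(t)>\kappa_1\tau\min_{[t-\tau,t]}y$. Since $\kappa_1\tau>1$, $y$ never reaches a new minimum.
- Otherwise $Q_1\le-c<0$ eventually. Because $X_a$ decreases, this implies $e^{\kappa_1t}X_a(t-\tau)\ge c$.

In both cases $X_a\ge c'e^{-\kappa_1t}$ with $c'>0$. Together with Eq. (10), this yields

$$-t^{-1}\ln X_{a_*}(t)\to\kappa_1.\tag{13}$$

For $\lambda=0$, Eq. (13) is just Eq. (10).

The contrast is sharpest for power laws $f=\gamma x^n$ with $n>1$. For $a<a_*$, Eq. (11) gives $X_a(t-\tau)/X_a(t)\to1$, so the derivative of $X_a^{1-n}$ tends to $(n-1)\gamma$.

For $X=X_{a_*}$, use $X(t)=\gamma\int_{t-\tau}^\infty X^n\,ds$ and take $0<\delta<\min(\tau,n-1)$. By Eq. (10), $\gamma\int_{t-\tau}^\infty X^\delta ds\to0$. Monotonicity of $X$ then gives, for large $t$,

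$$\gamma\delta\,X(t-\tau+\delta)^n\le X(t)\le X(t-\tau)^{n-\delta}.$$

Taking logarithms, iterating, and letting $\delta\to0$, we obtain

$$X_a(t)\sim[(n-1)\gamma t]^{-1/(n-1)}\quad(a<a_*),\qquad \ln\ln\frac1{X_{a_*}(t)}\sim\frac{\ln n}{\tau}\,t.\tag{14}$$

This doubly exponential scale is familiar from the oscillation theory of superlinear delay equations [16]. Here it is selected by a single equilibrium initial temperature.

#### 3. Phase diagram

Say that an admissible $a$ *overtakes* $b<a$ if $X_a(t)<X_b(t)$ for some $t$. By Result 1, this is equivalent to a Mpemba effect at $t_{\rm w}=0$. Overtaking has the following properties.

- It persists under small changes of $a$ and $b$ within the admissible range.
- By Eqs. (11) and (13), $a_*$ overtakes every $b<a_*$.
- By Eq. (9), if $a$ overtakes $b$, then every $a'\in[a,a_*]$ overtakes every $b'\in[b,a')$.
- An $a<a_*$ does not overtake very small $b$. Indeed, $a$ is trapped at some $t_0$, and $X_b\to0$ in $C^1[0,t_0]$ as $b\to0$. So (P1)(i) applies to $X_a-X_b$ at $t_0$.
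- By Eq. (8), $a$ overtakes nothing if $\tau f'(a)\le e^{-1}$.
- If $\tau f'(a)>1$, then $\partial_aX_a(\tau)=1-\tau f'(a)<0$, so $a$ overtakes slightly colder samples.

These facts give the complete picture.

**Result 2.** *For a convex law, simultaneous quenches produce a Mpemba effect for some pair of temperatures if and only if $\tau f'(\infty)>e^{-1}$. In that case there are $0<\hat a<a_*<\infty$, with $e^{-1}\le\tau f'(\hat a)\le1$, and a nonincreasing function $\beta$ such that the effect occurs exactly for*

$$\hat a<a\le a_*,\qquad\beta(a)<b<a.\tag{15}$$

*Here $0<\beta(a)<a$ for $a<a_*$, and $\beta(a_*)=0$. All samples with $a<a_*$ relax at the rate $\kappa_0$, whereas the sample with $a=a_*$ relaxes at the rate $\kappa_1>\kappa_0$. Thus there is exactly one strong Mpemba temperature.*

When $\lambda>0$ and $f\in C^2[0,\infty)$, as for radiation with $T_{\rm cold}>0$, the window can be written in terms of a slow-mode amplitude. Let $a<a_*$. Since $g=O(x^2)$, Eqs. (11) and (12) show that $Q_0$ converges and that $Q_0=e^{\kappa_0t}X_a[1-\kappa_0\tau+o(1)]$. Hence

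$$C(a)\equiv\lim_{t\to\infty}e^{\kappa_0t}X_a(t)=\frac{ae^{-\kappa_0\tau}-\int_0^\infty e^{\kappa_0t}g(X_a(t-\tau))\,dt}{1-\kappa_0\tau}.$$

This amplitude is positive. Otherwise $Q_0$ would equal the tail of the integral and would decay exponentially, contrary to Eq. (11). By Eqs. (9) and (10), $C$ is concave with $C(0)=C(a_*)=0$. Condition (7) becomes

$$C(\omega a)>e^{-\kappa_0t_{\rm w}}C(a),\qquad\omega a<X_a(t_{\rm w}).$$

Concavity gives $C(\omega a)\ge\omega C(a)$, so the lower bound in Eq. (2) still guarantees the first inequality. At $a=a_*$, no lower bound on $\omega$ remains.

### E. Optimal waiting time and magnitude of the effect

As in Refs. [7, 8], the magnitude is

$$\mathcal M=\min\Big\{\Delta(0),\,-\min_{t\ge0}\Delta(t)\Big\}.$$

#### 1. Bounded heat transfer coefficient

Suppose that $f'\le\bar\lambda$ on $[0,a]$ and $\bar\lambda\tau\le e^{-1}$. Choose units in which $\bar\lambda=a=1$. Assume that the effect occurs, and put $m=\Delta(0)>0$.

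Since A cools no faster than $f(1)\le1$,

$$m\le\Delta(s)\le m-s,\qquad-\tau\le s\le0.$$

For $t>0$ we have $\dot\Delta=-p\,\Delta(t-\tau)$ with $0\le p\le1$. Thus $\Delta$ is minimal at $t_{\rm M}=t_\times+\tau$.

We compare $\Delta$ with

$$Y_m(t)=\mathcal E(t+\tau)-(1-\tau-m)\,\mathcal E(t).$$

This function solves the linear equation and equals $m-s$ at $s\in[-\tau,0]$. Set $z=\Delta-Y_m$ for $t\ge0$ and $z=0$ for $t<0$. On $(0,t_{\rm M}]$,

$$\dot z(t)+z(t-\tau)=[1-p(t)]\,\Delta(t-\tau)+\mathbf 1_{t<\tau}\,[Y_m(t-\tau)-\Delta(t-\tau)]\ge0.$$

Apply (P2) with coefficient $1$ and $w(t)=\mathcal E(t-\tau)$ for $t\ge0$, which is positive by Eq. (8). It gives

$$\Delta(t_{\rm M})\ge Y_m(t_{\rm M}),\tag{16}$$

with equality only if $\Delta=Y_m$ on $[-\tau,0]$.

For $0\le\xi\le\tau$, stepwise integration yields

$$2\,[Y_m(\tau+\xi)+m]=m\,(4-2\tau-2\xi+\xi^2)-(\tau^2-\tau\xi^2+\xi^3/3).$$

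Accordingly, define

$$M(\tau)=\max_{0\le\xi\le\tau}\frac{\tau^2-\tau\xi^2+\xi^3/3}{4-2\tau-2\xi+\xi^2},\tag{17}$$

so that $\min_{[\tau,2\tau]}Y_M=-M$. Since $M\le\tau^2/[4(1-\tau)]$, we have $Y_M(\tau)=M(1-\tau)-\tau^2/2<0$.

Now $Y_M$ is the difference function for Newton's law with $t_{\rm w}=\tau$ and $\omega=1-\tau-M$. By Result 1 it crosses zero only once, and it does so before $t=\tau$. Its global minimum therefore lies in $(\tau,2\tau)$ and equals $-M$. This configuration has $\mathcal M=M$.

For any other configuration there are three cases.

- If $m<M$, then $\mathcal M<M$.
- If $m>M$, then $Y_m>Y_M\ge-M$, and Eq. (16) gives $\mathcal M<M$.
- If $m=M$, Eq. (16) gives $\mathcal M\le M$, with equality only if A cools at unit speed throughout $(-\tau,0)$.

In the last case, unit speed requires $t_{\rm w}\ge\tau$. Since $f(x)\le x\le1$, it also requires the delayed temperature to equal $1$ throughout that interval, so $t_{\rm w}\le\tau$ and $f(1)=1$. Together with $f'\le1$, this forces $f(x)=x$ on $[0,1]$.

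#### 2. Unrestricted laws

Take $f=x^n$, $a=1$, $0<\tau<1$ and $t_{\rm w}=0$. For $0<b\le1$, put $b_1=b-\tau b^n$. Then

$$X_b(\tau)=b_1,\qquad X_b(2\tau)=b_1-\frac{b^{n+1}-b_1^{n+1}}{(n+1)\,b^n}.\tag{18}$$

Let $c=X_1(2\tau)$. The value $a=1$ is admissible provided that

$$c\ge2\tau(1-\tau)^n,\qquad n\tau c^{\,n-1}\le e^{-1}.\tag{19}$$

Indeed, $-\dot X_1\le(1-\tau)^n$ on $[2\tau,3\tau]$, so the first condition gives $X_1>0$ and $r\le1/\tau$ there. The second condition lets us apply (P1)(i) with $\kappa=1/\tau$ at $t_0=3\tau$.

Radiation into empty space has $n=4$. For $\tau=3/4$ we find $c=1/20+1/5120$, and Eq. (19) holds. For $\omega=0.6$, Eq. (18) gives $X_b(2\tau)>0.432$. Hence $\Delta(0)=0.4$ and $\Delta(2\tau)<-0.38$.

Restoring units and using Result 2, this law shows the effect with simultaneous quenches throughout $1/4<\gamma\tau T_{\rm hot}^3\le3/4$.

For any law, $\Delta(0)\le1-\omega$ and $-\Delta<\omega$, so $\mathcal M<1/2$. Now fix $\tau<1$, take $\omega=1-\tau/2$, and let $n\to\infty$. Then $c\to1-\tau$, so Eq. (19) eventually holds. Also $\Delta(0)=\tau/2$ and $\Delta(\tau)\to-\tau/2$. Letting $\tau\to1$ shows that the bound $1/2$ is approached.

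**Result 3.** *If $f'\le\bar\lambda\le(e\tau)^{-1}$ on $[0,a]$, then $\mathcal M\le M(\bar\lambda\tau)$, with $M$ given by Eq. (17). Equality holds exactly when $f(x)=\bar\lambda x$ on $[0,a]$, $t_{\rm w}=\tau$ and $\omega=1-\bar\lambda\tau-M(\bar\lambda\tau)$. Without the bound on $f'$, the supremum of $\mathcal M$ is $1/2$, and radiative cooling attains $\mathcal M>0.38$.*

Equation (17) gives $M(0.36)\simeq0.041$, in agreement with Ref. [7], and $M(e^{-1})\simeq0.043$. The optimum $t_{\rm w}=\tau$ found there is therefore exact, and it is optimal over this whole class of laws.

## III. The inverse Mpemba effect

In the heating protocol, A starts at $T_{\rm cold}$, B starts at $T_{\rm warm}$, and both are quenched to $T_{\rm hot}$. Setting $x=T_{\rm hot}-T$ and $b=(1-\omega)a$, all the results above apply to the corresponding heating law. In particular, Eq. (7) is the exact window for the inverse effect.

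The symmetry between heating and cooling found in Ref. [7] can fail, however. Radiative heating has

$$f(x)=\gamma\,[T_{\rm hot}^4-(T_{\rm hot}-x)^4],$$

which is concave, with largest slope $\lambda=f'(0)=4\gamma T_{\rm hot}^3$.

- If $\lambda\tau\le e^{-1}$, Eq. (8) excludes the effect at $t_{\rm w}=0$. At any waiting time, Result 3 gives $\mathcal M<M(\lambda\tau)$.
- If $\lambda\tau>e^{-1}$, every sample overshoots. A positive solution would tend to zero and eventually satisfy the inequality in (P3) with some $\ell\in((e\tau)^{-1},\lambda)$.

Thus simultaneous radiative quenches without overshoot can give a direct effect, but never an inverse one.

## IV. Influence of finite-rate quenches

For a time-dependent bath $x_{\rm b}=T_{\rm b}-T_{\rm cold}$, consider

$$\dot x(t)=-f(x(t-\tau))+f(x_{\rm b}(t)).$$

Both Eq. (1) and the radiative law have this form. As in Ref. [7], the baths decay after their quenches as $ae^{-(t+t_{\rm w})/\sigma}$ and $be^{-t/\sigma}$. They coincide for all $t\ge0$ when

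$$t_{\rm w}=\sigma\ln\omega^{-1}.\tag{20}$$

Reference [7] shows that Eq. (20) rules out the effect for Newton's law. We now show that it does not for convex laws. Let $(a,b)$ satisfy Eq. (15), with $a<a_*$.

First consider the instantaneous problem at $t_{\rm w}=0$, and put $D=X_b-X_a$. Since $t_-<0$, there is a $\delta>0$ such that $X_a(t)\le X_b(t+\delta)$ for large $t$. Hence

$$\int_t^\infty D\,ds\ge\int_t^{t+\delta}X_b\,ds\ge\delta X_b(t+\delta).$$

By Eq. (11) and $\kappa_0<1/\tau$, the function $e^{t/\tau}D$ must be unbounded above. The same is true of $e^{t/\tau}X_a$ and $e^{t/\tau}X_b$.

Choose $\eta>0$ with $\tau f'(\eta)<e^{-1}$. By (P1)(ii), there is a $t_0>t_\times+\tau$ such that, on $[t_0-\tau,t_0]$, each function $U\in\{X_a,X_b,D\}$ obeys

$$0<U<\eta/2,\qquad\dot U+U/\tau>0.\tag{21}$$

Now take $\sigma>0$. By convexity, the forcing $f(x_{\rm b})$ has time integral at most $\sigma f(a)$ after each quench. As $\sigma\to0$, Eq. (20) gives $t_{\rm w}\to0$. Stepwise integration then shows that $x_{\rm A}\to X_a$ and $x_{\rm B}\to X_b$ uniformly on bounded intervals. Their derivatives converge uniformly on compact subsets of $t>0$.

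For small $\sigma$, both samples therefore stay positive up to $t_0$, and Eq. (21) holds for $x_{\rm A}$, $x_{\rm B}$ and $x_{\rm B}-x_{\rm A}$. The instantaneous crossing is transversal by Eq. (5), so there is still exactly one crossing in $[0,t_0]$. We may also assume that $\sigma f(a)<\eta/2$.

For $t\ge t_0$, proceed step by step. The bound $\dot x\le f(x_{\rm b})$ keeps each sample below $\eta$. The bound $\dot x\ge-f(x(t-\tau))$, together with (P1)(i), keeps each sample positive. The two forcings cancel in $x_{\rm B}-x_{\rm A}$, so (P1)(i) keeps this difference positive as well.

**Result 4.** *For a convex law and every pair satisfying Eq. (15) with $a<a_*$, there is a $\sigma_0>0$ such that the Mpemba effect occurs for all $0<\sigma<\sigma_0$ under condition (20). The two baths are then exactly identical for $t\ge0$.*

## V. Conclusions

The Descartes window does not depend on linearity. It follows from the ordering of cooling speeds in Eq. (5), which holds whenever a hotter past means faster cooling. This gives the exact condition (7), with a unique crossing, for nonlinear laws with distributed or temperature-dependent delays.

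Convexity adds phenomena that are absent from Newton's law. The waiting time can be removed, a strong effect appears at the overshoot threshold, and the effect persists with identical finite-rate baths. The magnitude can be about nine times the largest value allowed by the linear law in this protocol.

Three limitations should be noted. The model is phenomenological, and the large magnitudes obtained here use a delay comparable to the initial cooling time. Results 2–4 are proved for a single constant delay. Finally, $\hat a$, $a_*$ and $\beta$ are characterized and bounded, but not given in closed form. Extending the concavity property (9) to distributed delays is a natural next step.
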